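\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{convention}{Convention}

\title{Hereditarily indecomposable continua\\ and factorwise rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that every product of nondegenerate hereditarily indecomposable
continua is factorwise rigid: each of its homeomorphisms is a permutation of
the coordinates followed by a product of homeomorphisms. This settles the
problem of extending the 1983 theorem of Bellamy and \L{}ysko from the
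pseudo-arc to all hereditarily indecomposable continua, and it answers a
question of Boro\'nski and Smith. There is no restriction on the number of
factors or on their dimension, and they need not be metrizable. We deduce the
result from a stronger one, in which only one factor is constrained: if
$X\times Y\cong Z\times W$ for continua $X,Y,Z,W$, and $X$ is hereditarily
indecomposable, then the projection onto $X$ factors through $Z$ or through
$W$. It also follows that products of hereditarily indecomposable continua
have the strict refinement property, that a hereditarily indecomposable
continuum can be cancelled from any product of continua, and that a
hereditarily indecomposable factor of a homogeneous continuum is homogeneous.
\end{abstract}

\section{Introduction}

A continuum may be written as a Cartesian product in many unrelated ways, and
it is a classical problem to find classes of factors for which this cannot
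happen. Borsuk \cite{Bor38} proved that a decomposition of a connected
polyhedron into one-dimensional factors is unique. Some products have the much
stronger property of \emph{factorwise rigidity}, which says that every
homeomorphism respects the coordinates (Definition~\ref{def-rigid}). This is
so for products of Menger curves \cite{KKT80, Ken80}. Bellamy and \L{}ysko
\cite{BL83} proved it for the product of two pseudo-arcs, and Bellamy and
Kennedy \cite{BK86} for any product of pseudo-arcs.

The pseudo-arc is the nondegenerate metric continuum which is both chainable
and hereditarily indecomposable. The argument of \cite{BL83} relies on
chainability, and it leaves the problem of whether hereditary
indecomposability is enough by itself. The class in question is large: it
contains, for instance, continua of every dimension \cite{Bin51}. Gammon
\cite{Gam08} obtained factorwise rigidity for the product of the pseudo-arc
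with the pseudo-circle, and later with a pseudo-solenoid. Chac\'on-Tirado,
Illanes and Leonel \cite{CIL12} extended these results to the product of any
two metric continua whose nondegenerate proper subcontinua are all
pseudo-arcs. In each of these results every proper subcontinuum of each factor
is chainable. Outside the metric setting, Boro\'nski and Smith
\cite[Question~3]{BS17} asked whether products of Smith's nonmetric
pseudo-arcs, which are hereditarily indecomposable, are factorwise rigid.

In this paper we solve the problem in full: every product of nondegenerate
hereditarily indecomposable Hausdorff continua is factorwise rigid
(Corollary~\ref{cor-rigid}). We treat it as a refinement problem in the sense
of Chang, J\'onsson and Tarski \cite{CJT64}, and determine all the product
decompositions of such a space.

\begin{convention}
All spaces are nonempty, compact and Hausdorff, except for the real line where
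it occurs, and all maps are continuous. Composition is written by
juxtaposition. A \emph{continuum} is a connected space, and it is
\emph{nondegenerate} if it has more than one point. It is \emph{hereditarily
indecomposable} if, of any two subcontinua which meet, one contains the other.
An empty product is a point.
\end{convention}

\subsection{Factorwise rigidity and strict refinement}

A family of maps $(p_i:M\to X_i)_{i\in I}$ is a \emph{product decomposition}
of $M$ if the induced map $M\to\prod_i X_i$ is a homeomorphism. Its members
are then called \emph{product projections} of $M$. A map $u$ defined on $M$
\emph{factors through} a product projection $p$ if $u=sp$ for some map $s$.
Since $p$ is a closed surjection, this happens exactly when $u$ is constant on
the fibres of $p$. Two product projections $p,q$ are \emph{equivalent} if
$q=sp$ for a homeomorphism $s$.

\begin{definition}\label{def-rigid}
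A product $\prod_{i\in I}X_i$ is \emph{factorwise rigid} if each of its
self-homeomorphisms has the form
$(x_i)_{i\in I}\mapsto (g_i(x_{\tau(i)}))_{i\in I}$, where $\tau$ is a
permutation of $I$ and each $g_i:X_{\tau(i)}\to X_i$ is a homeomorphism.
\end{definition}

\begin{definition}[cf.\ \cite{CJT64}]\label{def-srp}
A space $M$ has the \emph{strict refinement property} if, given product
decompositions $(p_j)_{j\in J}$ and $(q_l)_{l\in L}$ of $M$, there is a
product decomposition $(r_{j,l}:M\to C_{j,l})_{(j,l)\in J\times L}$ such that
each $p_j$ is equivalent to the induced projection $M\to\prod_l C_{j,l}$, and
each $q_l$ to the induced projection $M\to\prod_j C_{j,l}$.
\end{definition}

\noindent
All our results follow from the next statement, which is
Theorem~\ref{thm-main} below. Nothing is assumed in it about the continua
$Z_j$, or about the factor complementary to $X$.

\begin{theorem*}
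Let $\varphi:M\to X$ be a product projection of a continuum $M$ onto a
nondegenerate hereditarily indecomposable continuum, and let
$(q_j:M\to Z_j)_{j\in J}$ be any product decomposition of $M$. Then $\varphi$
factors through exactly one $q_j$.
\end{theorem*}

The proof resembles an argument by differentiation. In
Section~\ref{sec-tangent} we introduce a relation of \emph{tangency}, which
expresses that two maps agree up to small subcontinua. A map into a
hereditarily indecomposable continuum whose values at nearby points are
tangent must be constant, so that identities which hold up to tangency can be
turned into exact ones. In Section~\ref{sec-main} we attach to a second
decomposition of $X\times Y$ a family of self-maps of $X$, indexed by
$Y\times Y$, and we show in this way that they are commuting homeomorphisms.
By Section~\ref{sec-commuting} such a family is trivial, and from this we
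deduce the theorem. Sections~\ref{sec-products} and~\ref{sec-cancellation}
contain the applications.

\section{Tangent maps}\label{sec-tangent}

By an \emph{entourage} of a space $N$ we mean a symmetric open neighbourhood
of the diagonal in $N\times N$. The entourages form a base for the unique
uniformity of $N$. A subset $K$ of $N$ is \emph{$E$-small} if
$K\times K\subseteq E$. In the metric case one may read ``of diameter less
than $\varepsilon$'' for ``$E$-small''.

\begin{definition}\label{def-tangent}
Let $P_0$ be a closed subset of a space $P$. Two maps $u,v:P\to N$ are
\emph{tangent along $P_0$}, written $u\approx v$ or $u(p)\approx v(p)$, if for
every entourage $E$ of $N$ there is a neighbourhood $O$ of $P_0$ such that,
for each $p\in O$, some $E$-small subcontinuum of $N$ contains both $u(p)$ and
$v(p)$.
\end{definition}

\begin{proposition}\label{prop-calculus}
Let $P_0$ be a closed subset of a space $P$, and let $u,v:P\to N$ be maps.
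\begin{enumerate}[(i)]
\item Tangency along $P_0$ is an equivalence relation.
\item If $u\approx v$ and $G:P\times N\to N'$ is a map, then
$G(p,u(p))\approx G(p,v(p))$.
\item If $u\approx v$ along $P_0$, and $r:Q\to P$ maps a closed set $Q_0$ into
$P_0$, then $ur\approx vr$ along $Q_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (i) only transitivity needs proof. Given $E$, choose an entourage $D$ with
$D\circ D\subseteq E$. The union of two $D$-small continua which meet is then
an $E$-small continuum.

For (ii), let $E'$ be an entourage of $N'$. By uniform continuity there is an
entourage $E$ of $N$ such that $(G(p,n),G(p,n'))\in E'$ for all $p\in P$ and
$(n,n')\in E$. If $K$ is an $E$-small continuum containing $u(p)$ and $v(p)$,
then $G(\{p\}\times K)$ is an $E'$-small continuum containing $G(p,u(p))$ and
$G(p,v(p))$.

For (iii), the preimage under $r$ of a neighbourhood of $P_0$ is a
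neighbourhood of $Q_0$.
\end{proof}

\noindent
Our source of tangencies is the following observation. It is a topological
counterpart of the rigidity lemma for complete algebraic varieties
\cite[\S4]{Mum70}.

\begin{proposition}\label{prop-rigidity}
Let $C$ be a continuum, and let $F:P\times C\to N$ be a map such that $F(p,-)$
is constant for each $p\in P_0$. Then for any two maps $c,d:P\to C$ we have
$F(p,c(p))\approx F(p,d(p))$ along $P_0$.
\end{proposition}
\begin{proof}
Let $E$ be an entourage of $N$, and let $O$ be the set of those $p$ for which
$F(\{p\}\times C)$ is $E$-small. Then $O$ contains $P_0$, and it is open
because $C\times C$ is compact. Each $F(\{p\}\times C)$ is a continuum
containing $F(p,c(p))$ and $F(p,d(p))$.
\end{proof}

\noindent
The two propositions above hold for all spaces. Hereditary indecomposability
enters through the next one.

\begin{proposition}\label{prop-constant}
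Let $u:C\to X$ be a map from a continuum to a hereditarily indecomposable
continuum. If the maps $(a,a')\mapsto u(a)$ and $(a,a')\mapsto u(a')$ are
tangent along the diagonal of $C\times C$, then $u$ is constant.
\end{proposition}
\begin{proof}
Let $a,b\in C$, and let $E$ be an entourage of $X$. There is an entourage $O$
of $C$ such that $u(c)$ and $u(c')$ lie in an $E$-small continuum whenever
$(c,c')\in O$. As $C$ is connected, there are points
$a=a_0,a_1,\dots,a_n=b$, with $n\geqslant 1$, such that $(a_{i-1},a_i)\in O$
for each $i$. Choose $E$-small continua $K_i$ containing $u(a_{i-1})$ and
$u(a_i)$.

We claim that each union $K_1\cup\dots\cup K_j$ is equal to one of
$K_1,\dots,K_j$. Indeed, if it equals $K_i$ and $j<n$, then $K_i$ and
$K_{j+1}$ both contain $u(a_j)$, so that one of them contains the other. The
claim follows by induction. Hence $K_1\cup\dots\cup K_n$ is $E$-small, and
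$(u(a),u(b))\in E$. Since $E$ was arbitrary, $u(a)=u(b)$.
\end{proof}

\begin{remark}\label{rem-paths}
Any path $u:[0,1]\to X$ satisfies the hypothesis of
Proposition~\ref{prop-constant}, since it maps short intervals to small
continua. This gives the familiar fact that every path in a hereditarily
indecomposable continuum is constant.
\end{remark}

\section{Symmetric continua of commuting homeomorphisms are trivial}
\label{sec-commuting}

Lewis \cite{Lew83} proved that the homeomorphism group of the pseudo-arc
contains no nondegenerate continuum. We need a statement of this kind for
every hereditarily indecomposable continuum, but only for commuting families.

\begin{proposition}\label{prop-commuting}
Let $X$ be a hereditarily indecomposable continuum, $T$ a continuum, and
$(t,x)\mapsto g_t(x)$ a map $T\times X\to X$. Suppose that
$G=\{g_t\mid t\in T\}$ consists of pairwise commuting homeomorphisms, contains
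$\id_X$, and is closed under inverses. Then $G=\{\id_X\}$.
\end{proposition}
\begin{proof}
Fix $x\in X$. The set $K=\{g(x)\mid g\in G\}$ is a continuum containing $x$.
We first show that $g(K)=K$ for every $g\in G$. Both continua contain $g(x)$,
so one contains the other. Replacing $g$ by $g^{-1}$ if necessary, we may
suppose that $g(K)\subseteq K$. For any $h\in G$ there is then $k\in G$ with
$gh^{-1}(x)=k(x)$. Applying $k^{-1}g^{-1}h$ to both sides and using
commutativity, we get $k^{-1}(x)=g^{-1}h(x)$. Thus $g^{-1}(K)\subseteq K$ as
well, and $g(K)=K$.

Now define a multiplication on $K$ by
\[
g(x)\cdot h(x)=gh(x)\qquad (g,h\in G).
\]
The right-hand side belongs to $g(K)=K$. It equals both $g(h(x))$ and
$h(g(x))$, so it depends only on the points $g(x)$ and $h(x)$. The
multiplication is commutative, and $g(x)\cdot z=g(z)$ for all $z\in K$. It is
therefore associative, as both bracketings of $g(x)\cdot h(x)\cdot k(x)$ give
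$ghk(x)$. The point $x$ is a unit, and $g^{-1}(x)$ is inverse to $g(x)$. The
multiplication is continuous, because its composite with the closed surjection
$T\times T\to K\times K$ is the map $(s,t)\mapsto g_sg_t(x)$. Inversion is
continuous, because its graph is closed and $K$ is compact. So $K$ is a
compact connected abelian group.

Suppose that $K$ is nondegenerate. By Pontryagin duality, $K$ is the dual of
its discrete character group $\widehat K$, which is therefore nonzero, and
$\widehat K$ is torsion-free since $K$ is connected \cite[\S24]{HR63}. As
$\mathbb R$ is divisible, there is a nonzero homomorphism
$\lambda:\widehat K\to\mathbb R$. Then
$t\mapsto(\chi\mapsto e^{it\lambda(\chi)})$, for $t\in[0,1]$, is a nonconstant
path in the dual of $\widehat K$, and hence in $K$. This contradicts
Remark~\ref{rem-paths}. Thus $K=\{x\}$, and $x$ was arbitrary.
\end{proof}

\section{Projections onto hereditarily indecomposable factors}\label{sec-main}

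We encode a decomposition into two factors by a binary operation, as is usual
in refinement theory (see \cite{CJT64, MMT87}).

\begin{definition}\label{def-decomposition}
A \emph{decomposition function} on a space $M$ is a map $(m,n)\mapsto m*n$
from $M\times M$ to $M$ which satisfies
\[
m*m=m,\qquad (m*n)*r=m*r=m*(n*r).
\]
\end{definition}

\noindent
These identities imply that $(m*r)*(s*n)=m*n$. The \emph{opposite} operation
$(m,n)\mapsto n*m$ is again a decomposition function. A product decomposition
$(p:M\to Z,\ q:M\to W)$ determines a decomposition function by
\begin{equation}\label{eq-star}
p(m*n)=p(m),\qquad q(m*n)=q(n).
\end{equation}

Until Theorem~\ref{thm-main}, let $X$ and $Y$ be continua, let $M=X\times Y$
with projections $\varphi:M\to X$ and $\psi:M\to Y$, and let $*$ be any
decomposition function on $M$. For $a,b\in Y$ define $h_{a,b}:X\to X$ by
\[
h_{a,b}(x)=\varphi\bigl((x,a)*(x,b)\bigr).
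\]
This is jointly continuous in $a,b,x$, and $h_{a,a}=\id_X$. Passing to the
opposite of $*$ replaces $h_{a,b}$ by $h_{b,a}$.

\begin{convention}\label{conv-variables}
The formulas below involve finitely many variables, each ranging over $X$, $Y$
or $M$. Two variables $a,a'\in Y$ are distinguished. Both sides of a formula
are regarded as maps on the product $P$ of the ranges of the variables, and
$\approx$ means tangency along the subset $P_0$ where $a=a'$. By
Proposition~\ref{prop-calculus}(ii), a subexpression may be replaced by one
tangent to it. By Proposition~\ref{prop-calculus}(iii), any expression may be
substituted for a variable other than $a$ and $a'$.

A \emph{near-identity} on a space $N$ is a family of maps $k:N\to N$, jointly
continuous in the variables and the argument, such that $k=\id_N$ whenever
$a=a'$. Its dependence on the variables is not displayed. For example,
$h_{a,a'}$ and $h_{a',a}$ are near-identities on $X$.
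\end{convention}

\subsection{Identities up to tangency}

The three propositions of this subsection hold for any continuum $X$.

\begin{proposition}\label{prop-near-identity}
Let $k$ be a near-identity on $M$, and $\kappa$ a near-identity on $X$. Then,
for variables $m,n\in M$, $b,c\in Y$ and $\xi\in X$, the following hold.
\begin{enumerate}[(i)]
\item $k(m*n)\approx k(m)*k(n)$.
\item $\kappa h_{b,c}(\xi)\approx h_{b,c}\kappa(\xi)$.
\item The formula $k_X(\xi)=\varphi k(\xi,a)$ defines a near-identity on $X$,
and $\varphi k(m)\approx k_X\varphi(m)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), let $F(r,s)=k(m*r)*k(s*n)$, where $(r,s)$ ranges over the continuum
$M\times M$. When $a=a'$ we have $F(r,s)=m*n$, which does not depend on
$(r,s)$. Proposition~\ref{prop-rigidity} gives $F(n,m)\approx F(m,n)$. Here
$F(n,m)=k(m*n)$ and $F(m,n)=k(m)*k(n)$.

For (ii), apply (i) to the near-identity $\kappa\times\id_Y$, with $m=(\xi,b)$
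and $n=(\xi,c)$, and then apply $\varphi$ to both sides.

For (iii), it is clear that $k_X$ is a near-identity. Let
$F(y)=\varphi k(\varphi(m),y)$ for $y\in Y$. When $a=a'$ this has the constant
value $\varphi(m)$. So $F(\psi(m))\approx F(a)$ by
Proposition~\ref{prop-rigidity}, as required.
\end{proof}

\noindent
For variables $x\in X$ and $n\in M$ we now write
\[
e=(x,a),\qquad e'=(x,a'),\qquad
v(n)=\bigl(\varphi(e'*n),\ \psi(e*n)\bigr)\in M.
\]
Note that $v(n)=e*n$ when $a=a'$, and that always
\begin{equation}\label{eq-v}
v(e*n)=v(n),\qquad v(e)=(h_{a',a}(x),a).
\end{equation}

\begin{proposition}\label{prop-v}
We have $v(n)\approx v(e)*v(n)$.
\end{proposition}
\begin{proof}
Let $F(r)=v(r)*v(n)$ for $r\in M$. When $a=a'$ we have
$F(r)=(e*r)*(e*n)=e*n$, which does not depend on $r$. By
Proposition~\ref{prop-rigidity}, $v(n)=F(n)\approx F(e)=v(e)*v(n)$.
\end{proof}

\begin{proposition}\label{prop-cocycle}
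For variables $x\in X$ and $b\in Y$ we have
\begin{align}
h_{a',b}(x)&\approx h_{a,b}h_{a',a}(x),\label{eq-left}\\
h_{b,a'}(x)&\approx h_{b,a}h_{a,a'}(x).\label{eq-right}
\end{align}
\end{proposition}
\begin{proof}
Let $\ell=h_{a',a}\times\id_Y$, so that $\ell(e)=v(e)$ by \eqref{eq-v}. Define
$k:M\to M$, depending on $x,a,a'$, by
\[
k(r)=\ell(r*e)*v(r).
\]
When $a=a'$ we have $k(r)=(r*e)*(e*r)=r$, so $k$ is a near-identity. Since
$(e*n)*e=e$, it follows from \eqref{eq-v} and Proposition~\ref{prop-v} that
\[
k(e*n)=v(e)*v(n)\approx v(n).
\]
Let $\kappa=k_X$ be the near-identity of
Proposition~\ref{prop-near-identity}(iii). Then
\begin{equation}\label{eq-kappa}
\varphi(e'*n)=\varphi v(n)\approx\varphi k(e*n)\approx\kappa\varphi(e*n).
\end{equation}
Substituting $n=e$ in \eqref{eq-kappa} gives $h_{a',a}(x)\approx\kappa(x)$.
Substituting $n=(x,b)$, and then using
Proposition~\ref{prop-near-identity}(ii), gives
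\[
h_{a',b}(x)\approx\kappa h_{a,b}(x)\approx h_{a,b}\kappa(x)
\approx h_{a,b}h_{a',a}(x).
\]
This proves \eqref{eq-left}. Formula \eqref{eq-right} is \eqref{eq-left} for
the opposite of $*$.
\end{proof}

\subsection{Exact identities}

\begin{proposition}\label{prop-h-trivial}
If $X$ is hereditarily indecomposable, then $h_{a,b}=\id_X$ for all
$a,b\in Y$. Equivalently, $\varphi(m*n)=\varphi(m)$ whenever
$\varphi(m)=\varphi(n)$.
\end{proposition}
\begin{proof}
Substituting $b=a'$ in \eqref{eq-left} gives
\begin{equation}\label{eq-inverse}
x\approx h_{a,a'}h_{a',a}(x).
\end{equation}
Hence, for variables $b,c,d\in Y$, we have
\begin{align*}
h_{b,a'}\,h_{c,d}\,h_{a',b}(x)
&\approx h_{b,a'}\,h_{c,d}\,h_{a,b}\,h_{a',a}(x)
  &&\text{by \eqref{eq-left}}\\
&\approx h_{b,a}\,h_{a,a'}\,h_{c,d}\,h_{a,b}\,h_{a',a}(x)
  &&\text{by \eqref{eq-right}}\\
&\approx h_{b,a}\,h_{c,d}\,h_{a,b}\,h_{a,a'}\,h_{a',a}(x)\\
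&\approx h_{b,a}\,h_{c,d}\,h_{a,b}(x)
  &&\text{by \eqref{eq-inverse}.}
\end{align*}
In the third step Proposition~\ref{prop-near-identity}(ii) is applied twice to
the near-identity $h_{a,a'}$. Now fix $b,c,d$ and $x$. By
Proposition~\ref{prop-constant}, the map $a\mapsto h_{b,a}h_{c,d}h_{a,b}(x)$
from $Y$ to $X$ is constant. Evaluating it at $a=b$, we obtain
\[
h_{b,a}\,h_{c,d}\,h_{a,b}=h_{c,d}\qquad\text{for all } a,b,c,d\in Y.
\]
The case $c=d$ shows that $h_{b,a}h_{a,b}=\id_X$ for all $a,b$, so that
$h_{a,b}$ is a homeomorphism with inverse $h_{b,a}$. The general case then
shows that $h_{a,b}$ commutes with $h_{c,d}$.
Proposition~\ref{prop-commuting}, with $T=Y\times Y$, completes the proof.
\end{proof}

\begin{proposition}\label{prop-descends}
If $X$ is hereditarily indecomposable, then $\varphi(m*n)$ depends only on
$\varphi(m)$ and $\varphi(n)$.
\end{proposition}
\begin{proof}
By \eqref{eq-v} and Proposition~\ref{prop-h-trivial} we have $v(e)=e$. So
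Proposition~\ref{prop-v} reads $v(n)\approx e*v(n)$, and therefore
\[
v(n)*(e'*n)\approx(e*v(n))*(e'*n)=e*n.
\]
The points $v(n)$ and $e'*n$ have the same image under $\varphi$. By
Proposition~\ref{prop-h-trivial}, the image of the left-hand side is thus
$\varphi(e'*n)$. It follows that
\[
\varphi\bigl((x,a')*n\bigr)\approx\varphi\bigl((x,a)*n\bigr).
\]
For fixed $x$ and $n$, Proposition~\ref{prop-constant} shows that
$\varphi((x,a)*n)$ does not depend on $a$. That is, $\varphi(m*n)$ does not
depend on $\psi(m)$. Applying this to the opposite of $*$, we see that it does
not depend on $\psi(n)$ either.
\end{proof}

\begin{proposition}\label{prop-dichotomy}
If $X$ is hereditarily indecomposable, then either $\varphi(m*n)=\varphi(m)$
for all $m,n\in M$, or $\varphi(m*n)=\varphi(n)$ for all $m,n\in M$.
\end{proposition}
\begin{proof}
Fix $y\in Y$, and put $x\star x'=\varphi((x,y)*(x',y))$. This operation is
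continuous, and $\varphi(m*n)=\varphi(m)\star\varphi(n)$ by
Proposition~\ref{prop-descends}. As $\varphi$ is surjective, $\star$ is a
decomposition function on $X$.

Fix $o\in X$. The continua $o\star X$ and $X\star o$ both contain $o$, so one
contains the other. Suppose that $o\star X\subseteq X\star o$. Given $x'\in X$,
write $o\star x'=x''\star o$. Then
\[
o\star x'=o\star(o\star x')=o\star(x''\star o)=o.
\]
Consequently $x\star x'=x\star(o\star x')=x\star o$ does not depend on $x'$,
and so it equals $x\star x=x$. This is the first alternative. By symmetry, the
other inclusion gives the second.
\end{proof}

\begin{theorem}\label{thm-main}
Let $\varphi:M\to X$ be a product projection of a continuum $M$ onto a
nondegenerate hereditarily indecomposable continuum, and let
$(q_j:M\to Z_j)_{j\in J}$ be any product decomposition of $M$. Then $\varphi$
factors through exactly one $q_j$.
\end{theorem}
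\begin{proof}
We may suppose that $M=X\times Y$ for a continuum $Y$, with $\varphi$ the
first projection. Consider first a decomposition $(p,q)$ into two factors, and
let $*$ be given by \eqref{eq-star}. If $p(m)=p(n)$ then $m*n=n$. Under the
first alternative of Proposition~\ref{prop-dichotomy} this gives
$\varphi(n)=\varphi(m)$, so that $\varphi$ factors through $p$. Under the
second alternative, $\varphi$ factors through $q$ in the same way.

Now let $J$ be arbitrary, and use the $q_j$ as coordinates on $M$. The points
which differ from a given point in finitely many coordinates form a dense set,
and $\varphi$ is not constant. So there are two points which differ in a
single coordinate $j$ and have different images under $\varphi$. Then
$\varphi$ does not factor through the projection onto $\prod_{l\neq j}Z_l$,
and by the case of two factors it factors through $q_j$. The index is unique,
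since a map which factors through two different coordinates is constant.
\end{proof}

\section{Products of hereditarily indecomposable continua are factorwise rigid}
\label{sec-products}

We now show that the only way to decompose such a product is to group its
factors.

\begin{theorem}\label{thm-grouping}
Let $M=\prod_{i\in I}X_i$ be a product of nondegenerate hereditarily
indecomposable continua, and let $(q_j:M\to Z_j)_{j\in J}$ be any product
decomposition of $M$. Then there is a function $\sigma:I\to J$ such that each
$q_j$ is equivalent to the coordinate projection
$M\to\prod_{\sigma(i)=j}X_i$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm-main}, the projection of $M$ onto $X_i$ has the form
$r_iq_{\sigma(i)}$ for some $\sigma(i)\in J$ and some map
$r_i:Z_{\sigma(i)}\to X_i$. Let $s_j:Z_j\to\prod_{\sigma(i)=j}X_i$ be the map
with components $r_i$, so that $s_jq_j$ is the coordinate projection. The
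composite
\[
M\xrightarrow{\ (q_j)\ }\prod_{j\in J}Z_j
\xrightarrow{\ \prod s_j\ }\prod_{j\in J}\ \prod_{\sigma(i)=j}X_i
\]
merely regroups the coordinates, and its first map is a homeomorphism. Hence
$\prod s_j$ is bijective. As all the factors are nonempty, each $s_j$ is
bijective, and so it is a homeomorphism by compactness.
\end{proof}

\begin{corollary}\label{cor-rigid}
Let $(X_i)_{i\in I}$ and $(Z_j)_{j\in J}$ be families of nondegenerate
hereditarily indecomposable continua, and let
$g:\prod_iX_i\to\prod_jZ_j$ be a homeomorphism. Then there are a bijection
$\tau:J\to I$ and homeomorphisms $g_j:X_{\tau(j)}\to Z_j$ such that
\[
g\bigl((x_i)_{i\in I}\bigr)=\bigl(g_j(x_{\tau(j)})\bigr)_{j\in J}.
\]
In particular, every product of nondegenerate hereditarily indecomposable
continua is factorwise rigid.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm-grouping} to the components $q_j$ of $g$, and keep the
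notation of its proof. Each set $\sigma^{-1}(j)$ is nonempty, since $Z_j$ is
nondegenerate. It cannot have two elements, since a product $A\times B$ of
nondegenerate continua is not hereditarily indecomposable: the subcontinua
$A\times\{b\}$ and $\{a\}\times B$ meet, and neither contains the other. So
$\sigma$ is bijective, and we take $\tau=\sigma^{-1}$ and $g_j=s_j^{-1}$.
\end{proof}

\begin{remark}
Corollary~\ref{cor-rigid} contains the factorwise rigidity theorems for
homeomorphisms in \cite{BL83, BK86, Gam08, CIL12}. Since metrizability has not
been used, it also gives a positive answer to Question~3 of \cite{BS17}.
\end{remark}

\begin{corollary}\label{cor-srp}
Every product of hereditarily indecomposable continua has the strict
refinement property.
\end{corollary}
\begin{proof}
We may discard the degenerate factors. By Theorem~\ref{thm-grouping}, two
product decompositions of $\prod_{i\in I}X_i$ are given, up to equivalence, by
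functions $\sigma:I\to J$ and $\rho:I\to L$. In Definition~\ref{def-srp}, let
$C_{j,l}$ be the product of the $X_i$ with $\sigma(i)=j$ and $\rho(i)=l$, and
let $r_{j,l}$ be the coordinate projection.
\end{proof}

\begin{corollary}\label{cor-roots}
Let $M$ be a product of hereditarily indecomposable continua, $Y$ any space,
and $n$ a positive integer. If $Y^n\cong M^n$, then $Y\cong M$.
\end{corollary}
\begin{proof}
Discard the degenerate factors of $M$. By Theorem~\ref{thm-grouping} applied
to $M^n$, the space $Y$ is also a product of nondegenerate hereditarily
indecomposable continua. If a homeomorphism type occurs $\alpha$ times among
the factors of $Y$ and $\beta$ times among those of $M$, then $n\alpha=n\beta$
by Corollary~\ref{cor-rigid}. Hence the cardinals $\alpha$ and $\beta$ are
equal.
\end{proof}

\section{Cancellation and homogeneity}\label{sec-cancellation}

Theorem~\ref{thm-main} also describes how two hereditarily indecomposable
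factors can lie in an arbitrary continuum.

\begin{proposition}\label{prop-two-factors}
Let $(\varphi:M\to X,\ \psi:M\to Y)$ and
$(\varphi':M\to X',\ \psi':M\to Y')$ be product decompositions of a continuum
$M$, where $X$ and $X'$ are nondegenerate and hereditarily indecomposable.
Then one of the following holds.
\begin{enumerate}[(i)]
\item The projections $\varphi$ and $\varphi'$ are equivalent, and
$Y\cong Y'$.
\item The projection $\varphi'$ factors through $\psi$, the projection
$\varphi$ factors through $\psi'$, and there is a continuum $F$ with
$Y\cong X'\times F$ and $Y'\cong X\times F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\varphi'$ factors through $\varphi$. Then $\varphi$ does not
factor through $\psi'$, for otherwise $\varphi'$ would factor through $\psi'$
and be constant. By Theorem~\ref{thm-main}, $\varphi$ factors through
$\varphi'$. Two surjections which factor through each other differ by a
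homeomorphism, so $\varphi$ and $\varphi'$ are equivalent. They have the same
fibres, and these are homeomorphic to both $Y$ and $Y'$. Thus (i) holds. By
symmetry, (i) also holds if $\varphi$ factors through $\varphi'$.

In the remaining case, Theorem~\ref{thm-main} gives $\varphi'=r\psi$ and
$\varphi=r'\psi'$ for some maps $r$ and $r'$. Choose $x\in X$ and $x'\in X'$,
and let $F=\varphi^{-1}(x)\cap(\varphi')^{-1}(x')$. Identifying $M$ with
$X'\times Y'$, we have
\[
\varphi^{-1}(x)=X'\times(r')^{-1}(x),\qquad F=\{x'\}\times(r')^{-1}(x).
\]
Hence $Y\cong\varphi^{-1}(x)\cong X'\times F$, and in particular $F$ is a
continuum. By symmetry, $Y'\cong X\times F$.
\end{proof}

\begin{corollary}\label{cor-cancellation}
Let $X$ be a finite product of hereditarily indecomposable continua, and let
$Y,Y'$ be any continua. If $X\times Y\cong X\times Y'$, then $Y\cong Y'$.
\end{corollary}
\begin{proof}
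By induction we may suppose that $X$ is a single nondegenerate hereditarily
indecomposable continuum. With $X'=X$, both alternatives of
Proposition~\ref{prop-two-factors} give $Y\cong Y'$.
\end{proof}

\noindent
Recall that a space is \emph{homogeneous} if its homeomorphism group acts
transitively on it. This property does not pass to factors in general, as the
interval and the Hilbert cube show.

\begin{corollary}\label{cor-homogeneous}
Let $X$ be a hereditarily indecomposable continuum. If $X\times Y$ is
homogeneous for some continuum $Y$, then $X$ is homogeneous.
\end{corollary}
\begin{proof}
We may suppose that $X$ is nondegenerate. Let $M=X\times Y$, with first
projection $\varphi$, and let $x,x'\in X$. Choose one representative
$\varphi_\lambda$ from each equivalence class of product projections $M\to X$.

We claim that there is a point $m\in M$ with $\varphi_\lambda(m)=x$ for all
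$\lambda$. Let $\varphi_1,\dots,\varphi_n$ be distinct representatives, and
complete $\varphi_n$ to a product decomposition $(\varphi_n,\psi_n)$. By
Proposition~\ref{prop-two-factors}, the maps $\varphi_1,\dots,\varphi_{n-1}$
factor through $\psi_n$. So the $\varphi_n$-coordinate of any point can be
changed to $x$ without changing its images under
$\varphi_1,\dots,\varphi_{n-1}$. By induction the closed sets
$\varphi_\lambda^{-1}(x)$ have the finite intersection property, and the claim
follows by compactness.

Since $M$ is homogeneous, it has a homeomorphism $g$ with $\varphi g(m)=x'$.
The map $\varphi g$ is a product projection onto $X$, so that
$\varphi g=s\varphi_\lambda$ for some $\lambda$ and some homeomorphism $s$ of
$X$. Evaluating at $m$ gives $s(x)=x'$.
\end{proof}

\section{Concluding remarks}

Hereditary indecomposability cannot be weakened to indecomposability in
Theorem~\ref{thm-main} or Corollary~\ref{cor-rigid}. The dyadic solenoid is an
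indecomposable continuum and a topological group, and $(s,t)\mapsto(st,t)$ is
a homeomorphism of its square which does not respect the coordinates. Nor does
the conclusion of Theorem~\ref{thm-main} extend to the complementary factor.
If $\theta:X\to[0,1]$ is nonconstant, then
$(x,z)\mapsto(x,e^{i\theta(x)}z)$ is a homeomorphism of $X\times S^1$ whose
second component depends on both variables. The finiteness in
Corollary~\ref{cor-cancellation} is also needed, since
$X^\omega\times X\cong X^\omega$.

It is proved in \cite{CIL12} that even the embeddings of the product of two
pseudo-arcs into itself respect the coordinates. Our argument does not apply
to embeddings, because the image of an embedding need not be closed under the
decomposition function of the ambient product. It would be interesting to know
for which hereditarily indecomposable continua this stronger form of rigidity
holds.

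\end{document}
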